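\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\title{Line-of-Sight Monotonicity for Arbitrarily Correlated\\
  Rician Channels, and a Complex Anderson Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mat}[1]{\mathsf{#1}}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hm}{\mathbb{H}}
\newcommand{\A}{\mat{A}}
\newcommand{\D}{\mat{D}}
\newcommand{\G}{\mat{G}}
\newcommand{\I}{\mat{I}}
\newcommand{\K}{\mat{K}}
\newcommand{\T}{\mat{T}}
\newcommand{\U}{\mat{U}}
\newcommand{\Sig}{\mat{\Sigma}}
\newcommand{\Alg}{\set{A}}
\newcommand{\z}{\vect{z}}
\newcommand{\dv}{\vect{d}}
\newcommand{\dd}{\,\mathrm{d}}
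\newcommand{\Prv}[1]{\Pr\!\left[#1\right]}
\newcommand{\E}[1]{\mathsf{E}\!\left[#1\right]}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\vc}{vec}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\maketitle

\begin{abstract}
  It is proved that amplifying the line-of-sight (LOS) component of a
  coherent Rician channel never increases the outage probability,
  whatever the correlation of the fading across antennas, frequency
  and time. This holds at every rate and for every input covariance
  matrix. For each class of fading laws with a given algebra of
  symmetries at the receiver, the ordering of LOS matrices that
  guarantees monotonicity is determined exactly. The Loewner ordering
  known for independent fading is one extreme case. For Rayleigh
  fading, the outage probability is shown to be monotonic in the full
  covariance matrix of the channel. The outage sets are not convex,
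  and the LOS monotonicity is false for real Gaussian fading. The
  proof rests on a complex counterpart of Anderson's theorem, in which
  symmetric convex sets are replaced by balanced pseudoconvex sets.
  The method also extends P\'olya's sharp area bound for lemniscates
  to polynomial maps in any number of variables.
\end{abstract}

\section{Introduction and Main Result}
\label{sec:intro}

When the fading coefficients are independent and identically
distributed (IID), a stronger line-of-sight (LOS) component makes a
coherent Rician channel better. H\"osli, Kim, and
Lapidoth~\cite{hkl05}, extending~\cite{kl03}, proved this for
multiple-input multiple-output (MIMO) channels. If the channel matrix
is $\Hm+\D$, where $\Hm$ has IID zero-mean complex Gaussian entries,
then the mutual information of every Gaussian input increases
stochastically with $\D^\dagger\D$ in the Loewner order. Their proof
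fixes all rows of $\Hm$ but one. The outage set is then symmetric and
convex in the remaining row, and Anderson's theorem~\cite{anderson55}
says that shifting a Gaussian vector away from the center of such a
set makes it less likely to fall inside.

Most fading channels are correlated, and three difficulties then
arise. The first is that the rows can no longer be treated one at a
time. The argument of~\cite{hkl05} needs them to be independent in
some orthonormal basis of the receive space. This is true of the
Kronecker model for flat fading. It is not true of general spatial
correlation, nor of wideband channels, where neighboring subcarriers
fade together. The second difficulty is that the outage set is not
convex in the whole channel matrix. This is more than a technical
obstacle. Take two subcarriers with gains $h+3\alpha$ and $h-3\alpha$
and unit input powers, and consider the outage event
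\begin{equation}
  \label{eq:example}
  \bigl(1+|h+3\alpha|^2\bigr)\bigl(1+|h-3\alpha|^2\bigr)\le 100 .
\end{equation}
For real $h$ this event is $\{|h|\le3\}$ when $\alpha=0$ and
$\{|h|\le4\}$ when $\alpha=1$. Thus under \emph{real} Gaussian fading
the LOS component increases the outage probability, and no proof can
rely only on the evenness and log-concavity of the fading law. The
third difficulty is the lack of a usable formula for the outage
probability. Work on correlated channels has mostly dealt with moments
and Gaussian approximations~\cite{mckay08,taricco08}, or with
stochastic orders of scalar channel gains~\cite{trz11}.

In this paper we show that under \emph{circularly symmetric} Gaussian
fading the monotonicity holds with no condition on the correlation.
In particular, for complex Gaussian $h$ the probability of
\eqref{eq:example} is nonincreasing in $\alpha\ge0$. We also find the
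ordering of LOS matrices that replaces the Loewner order; it is
determined by the symmetries of the fading law. As in~\cite{hkl05},
the scattered component is not rescaled when the LOS component varies.

For an $m\times n$ matrix $\G$ and a positive semidefinite $n\times n$
matrix $\K$, write
\[
  J_\K(\G)\triangleq\log\det\bigl(\I_m+\G\K\G^\dagger\bigr).
\]
By an \emph{algebra} we mean a complex linear space $\Alg$ of
$m\times m$ matrices that contains $\I_m$ and is closed under products
and Hermitian conjugation. A random matrix $\Hm$ is
\emph{$\Alg$-invariant} if $\U\Hm$ has the law of $\Hm$ for every
unitary $\U\in\Alg$. Our main result is the following.

\begin{theorem}
  \label{th:main}
  Let $\Hm$ be a random $m\times n$ matrix whose entries are jointly
  circularly symmetric complex Gaussian, with zero mean and an
  arbitrary, possibly singular, $mn\times mn$ covariance matrix. Let
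  $\D\in\C^{m\times n}$, $\K\succeq0$, and $t\in\mathbb{R}$.
  \begin{enumerate}
  \item[(a)] The probability
    \[
      \Prv{\log\det\bigl(\I_m+(\Hm+\alpha\D)\K(\Hm+\alpha\D)^\dagger\bigr)\le t}
    \]
    is nonincreasing in $\alpha\ge0$.
  \item[(b)] If $\Hm$ is $\Alg$-invariant, and if $\A\in\Alg$
    satisfies $\A^\dagger\A\preceq\I_m$, then
    \begin{equation}
      \label{eq:main}
      \Prv{\Phi(\Hm+\D)\le t}\le\Prv{\Phi(\Hm+\A\D)\le t}
    \end{equation}
    for $\Phi=J_\K$. The same holds for every continuous
    plurisubharmonic function $\Phi$ on $\C^{m\times n}$ such that
    $\Phi(\U\G)=\Phi(\G)$ for all $\G$ and all unitary $\U\in\Alg$.
  \end{enumerate}
\end{theorem}

Part~(a) is the case $\Alg=\C\I_m$ of part~(b), and the theorem
of~\cite{hkl05} follows from the case $\Alg=\C^{m\times m}$. Behind
part~(a) lies a general inequality that has nothing to do with
determinants.

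\begin{theorem}[Complex Anderson theorem]
  \label{th:anderson}
  Let $u$ and $v$ be plurisubharmonic functions on $\C^N$ with
  $u(e^{i\theta}\z)=u(\z)$ and $v(e^{i\theta}\z)=v(\z)$ for all $\z$
  and all real $\theta$. Let $\chi,\kappa:\mathbb{R}\to[0,\infty)$ be
  nonincreasing. Then for every $\dv\in\C^N$ the integral
  \[
    \int_{\C^N}\chi\bigl(u(\z+\alpha\dv)\bigr)\,\kappa\bigl(v(\z)\bigr)\dd\z
  \]
  is nonincreasing in $\alpha\ge0$.
\end{theorem}

For example, a balanced pseudoconvex domain $\Omega$ is the set
$\{u<1\}$, where its Minkowski functional $u$ is plurisubharmonic.
Hence $\gamma(\Omega-\alpha\dv)$ is nonincreasing in $\alpha\ge0$ for
every circularly symmetric Gaussian density $\gamma$. For convex
$\Omega$ this is Anderson's theorem.

To our knowledge Theorem~\ref{th:anderson} is new. The closest results
we know are Berndtsson's complex version of Pr\'ekopa's
theorem~\cite{berndtsson98}, which needs a rotational symmetry in the
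integration variable that a shift destroys, and the Gaussian
correlation inequality of Barthe and Cordero-Erausquin~\cite{bce22},
which concerns plurisubharmonic functions and not their sublevel sets.
Our tool is Berndtsson's positivity theorem for Bergman
spaces~\cite{berndtsson09}. We apply it to linear functionals and use
penalized weights, as Berndtsson and Lempert did in their proof of the
Ohsawa--Takegoshi theorem~\cite{bl16}. What we add is a choice of
functionals that turns this positivity into a comparison of volumes
(Lemma~\ref{lem:volume}).

Throughout, $\A\succeq\mat{B}$ means that $\A-\mat{B}$ is positive
semidefinite, and a \emph{contraction} is a matrix with
$\A^\dagger\A\preceq\I$. The covariance of $\Hm$ is
$\E{\vc(\Hm)\vc(\Hm)^\dagger}$, where $\vc$ stacks the columns. The
word ``Gaussian,'' applied to a fading matrix, from now on includes
zero mean and circular symmetry. A function is \emph{plurisubharmonic}
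(psh) if it is upper semicontinuous and subharmonic on every complex
line. Our psh functions are real valued; this loses nothing, since $u$
may be replaced by $e^u$. Convex functions are psh, and the class is
closed under sums, finite maxima, and holomorphic substitutions. The
supremum of a family of psh functions is psh whenever it is
continuous. We write $\vol$ for Lebesgue measure and
$\Delta_r=\{\zeta\in\C:|\zeta|<r\}$. Logarithms are natural.

Section~\ref{sec:applications} states a converse and draws the
consequences for single-user and multiple-access channels.
Section~\ref{sec:proof} proves the two theorems.

\section{Applications}
\label{sec:applications}

We abbreviate the outage probability of a Gaussian input of covariance
$\K$ by
\[
  F_{\Hm}(t;\K,\D)\triangleq\Prv{J_\K(\Hm+\D)\le t}.
\]
The ordering in Theorem~\ref{th:main}(b) cannot be enlarged.

\begin{proposition}
  \label{prop:converse}
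  For an algebra $\Alg$ and matrices $\D,\tilde\D\in\C^{m\times n}$,
  the following are equivalent.
  \begin{enumerate}
  \item[(i)] $\tilde\D=\A\D$ for some contraction $\A\in\Alg$.
  \item[(ii)] $F_{\Hm}(t;\K,\D)\le F_{\Hm}(t;\K,\tilde\D)$ for all
    $t$, all $\K\succeq0$, and all $\Alg$-invariant Gaussian $\Hm$.
  \item[(iii)] $F_{\Hm}(t;\I_n,\D)\le F_{\Hm}(t;\I_n,\tilde\D)$ for
    all $t$ and all $\Alg$-invariant Gaussian $\Hm$ of nonsingular
    covariance.
  \end{enumerate}
\end{proposition}
\begin{proof}
  See Appendix~\ref{sec:converse}.
\end{proof}

For $\Alg=\C^{m\times m}$, condition~(i) is equivalent to the
condition $\D^\dagger\D\succeq\tilde\D^\dagger\tilde\D$
of~\cite{hkl05}. For $\Alg=\C\I_m$ it says that $\tilde\D=\alpha\D$
with $|\alpha|\le1$. Amplification is therefore, up to a phase, the
only change of the LOS matrix that helps under every Gaussian fading
law.

The theorem also orders channels with different covariances.

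\begin{corollary}
  \label{cor:covariance}
  Let $\Hm$ and $\tilde\Hm$ be Gaussian with covariances $\Sig$ and
  $\tilde\Sig$. If $0\le\alpha\le1$ and
  \[
    \alpha^2\Sig\preceq\tilde\Sig\preceq\Sig ,
  \]
  then $F_{\Hm}(t;\K,\D)\le F_{\tilde\Hm}(t;\K,\alpha\D)$ for all $t$,
  $\K$, and $\D$.
\end{corollary}
\begin{proof}
  The case $\alpha=1$ is trivial. Otherwise let $\Hm_0$ and $\Hm_1$ be
  independent Gaussian matrices with covariances
  \[
    \Sig_0=\frac{\tilde\Sig-\alpha^2\Sig}{1-\alpha^2},\qquad
    \Sig_1=\frac{\Sig-\tilde\Sig}{1-\alpha^2}.
  \]
  Since $\Sig_0+\Sig_1=\Sig$ and $\Sig_0+\alpha^2\Sig_1=\tilde\Sig$,
  the two channel matrices have the laws of $\Hm_0+(\Hm_1+\D)$ and
  $\Hm_0+\alpha(\Hm_1+\D)$. Condition on $\Hm_1$ and apply
  Theorem~\ref{th:main}(a).
\end{proof}

With $\alpha=0$ and $\D=0$, we see that the outage probability of a
Rayleigh channel is nonincreasing in the covariance matrix of its $mn$
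coefficients. With $\alpha=0$ and $\tilde\Sig=\lambda\I$, we see that
every Rician channel with $\Sig\succeq\lambda\I$ has, at every rate,
an outage probability no larger than that of the IID Rayleigh channel
with variance $\lambda$.

Outside degenerate cases the dependence on the LOS amplitude is
strict.

\begin{corollary}
  \label{cor:strict}
  Let $\Hm$ be Gaussian, let $\D$ lie in the support of its law, and
  let $\D\K\ne0$ and $t>0$. Then $F_{\Hm}(t;\K,\alpha\D)$ is strictly
  decreasing in $\alpha\ge0$.
\end{corollary}
\begin{proof}
  On its support, which is a linear space, $\Hm$ has a Gaussian
  density. So the function is real analytic in $\alpha$. It is
  positive, because $\{J_\K\le t\}$ is a neighborhood of the origin.
  It tends to zero as $\alpha\to\infty$, because
  $J_\K(\G)\ge\log(1+\tr\G\K\G^\dagger)$. A monotonic real analytic
  function that is not constant is strictly monotonic.
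\end{proof}

\subsection{The Single-User Selective Rician Channel}

Consider $L$ subchannels, which may stand for subcarriers, fading
blocks, or both:
\[
  \vect{Y}_\ell=(\Hm_\ell+\D_\ell)\vect{x}_\ell+\vect{Z}_\ell,
  \qquad \ell=1,\dots,L .
\]
The noise vectors are IID $\set{N}_\C(\vect0,\I_m)$ and independent of
the fading. The $m\times nL$ matrix $\Hm=[\Hm_1,\dots,\Hm_L]$ is
Gaussian with arbitrary covariance and is known to the receiver. Put
$\D=[\D_1,\dots,\D_L]$. Independent Gaussian inputs with covariances
$\K_1,\dots,\K_L$ support, on the realization $\G=[\G_1,\dots,\G_L]$,
the rate
\[
  \Phi_{\K}(\G)=\frac1L\sum_{\ell=1}^LJ_{\K_\ell}(\G_\ell).
\]
This function is continuous, psh, and unchanged when $\G$ is
multiplied on the left by a unitary matrix. With all optimizations
taken under the constraint $\frac1L\sum_\ell\tr\K_\ell\le\set{E}$,
define the optimal outage probability, the $\epsilon$-outage capacity,
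and the ergodic capacity by
\begin{align*}
  P^*_{\mathrm{out}}(R,\set{E},\D)&\triangleq\inf_{\K}\Prv{\Phi_\K(\Hm+\D)\le R},\\
  C_\epsilon(\set{E},\D)&\triangleq\sup\{R:P^*_{\mathrm{out}}(R,\set{E},\D)<\epsilon\},\\
  C(\set{E},\D)&\triangleq\sup_{\K}\E{\Phi_\K(\Hm+\D)} .
\end{align*}

\begin{corollary}
  \label{cor:wideband}
  Assume one of the following:
  \begin{enumerate}
  \item[(i)] $\tilde\D=\alpha\D$ with $|\alpha|\le1$;
  \item[(ii)] the rows of $\Hm$ are IID, with any correlation across
    transmit antennas and subchannels, and
    $\D^\dagger\D\succeq\tilde\D^\dagger\tilde\D$.
  \end{enumerate}
  Then, for all $R$, $\set{E}$, and $\epsilon$,
  \[
    P^*_{\mathrm{out}}(R,\set{E},\D)\le P^*_{\mathrm{out}}(R,\set{E},\tilde\D),\quad
    C_\epsilon(\set{E},\D)\ge C_\epsilon(\set{E},\tilde\D),\quad
    C(\set{E},\D)\ge C(\set{E},\tilde\D).
  \]
\end{corollary}
\begin{proof}
  Apply Theorem~\ref{th:main}(b) to $\Phi_\K$, with $\Alg=\C\I_m$ in
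  case~(i) and $\Alg=\C^{m\times m}$ in case~(ii). Then optimize over
  $\K$, after integrating over $t$ in the case of $C$.
\end{proof}

The inequality for the ergodic capacity has a more elementary proof in
case~(i), since $\zeta\mapsto\E{\Phi_\K(\Hm+\zeta\D)}$ is subharmonic
and depends only on $|\zeta|$. That argument says nothing about outage
probabilities.

Channel knowledge at the transmitter does not alter the conclusion.
The water-filling rate $W(\G,\set{E})=\max_\K\Phi_\K(\G)$ is
continuous, psh, and unitarily invariant, so it too satisfies
\eqref{eq:main}. The least power that supports a rate $R$ exceeds
$\set{E}$ exactly when $W(\G,\set{E})<R$. This power is therefore
stochastically smaller under $\D$ than under $\tilde\D$. Consequently
the delay-limited capacity~\cite{bct01}, the supremum of the rates for
which the mean of this power meets the budget, is monotonic as well.

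\subsection{Non-Gaussian and Cascaded Rician Channels}

By Theorem~\ref{th:anderson}, part~(a) of Theorem~\ref{th:main} also
holds when the density of $\Hm$ is a nonincreasing function of a
circularly symmetric psh function. It is preserved under mixtures of
fading laws, so it holds for every conditionally Gaussian $\Hm$ with
zero conditional mean. This covers random shadowing of the scattered
component, keyholes, and multiple scattering. Conditioning likewise
handles links through a reflecting surface.

\begin{corollary}
  Let $\Hm_0,\Hm_1,\Hm_2$ be independent Gaussian matrices with
  arbitrary covariances, and let $\mat{\Theta}$ be deterministic. For
  the channel matrix
  \[
    \mathbb{G}=(\Hm_0+\alpha_1\alpha_2\D_0)
    +(\Hm_2+\alpha_2\D_2)\,\mat{\Theta}\,(\Hm_1+\alpha_1\D_1),
  \]
  the probability $\Prv{J_\K(\mathbb{G})\le t}$ is nonincreasing in
  each of $\alpha_1,\alpha_2\ge0$.
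\end{corollary}
\begin{proof}
  Given $\Hm_2$, the matrix $\mathbb{G}$ is the sum of a Gaussian
  matrix that does not involve $\alpha_1$ and $\alpha_1$ times a fixed
  matrix. Theorem~\ref{th:main}(a) applies. For $\alpha_2$, condition
  on $\Hm_1$.
\end{proof}

\subsection{The Rician Multiple-Access Channel}

Let $k$ users have channel matrices $\Hm_i+\D_i$. Assume that
$\Hm=[\Hm_1,\dots,\Hm_k]$ is Gaussian, possibly with correlation
between users, and put $\D=[\D_1,\dots,\D_k]$. For input covariances
$\K_i$ and a set $\set{S}$ of users, the bound on
$\sum_{i\in\set{S}}R_i$ is $J_{\K_\set{S}}(\Hm+\D)$. Here $\K_\set{S}$
is block diagonal, with blocks $\K_i$ for $i\in\set{S}$ and zero
otherwise. If $\Hm$ is $\Alg$-invariant and $\A\in\Alg$ is a
contraction, Theorem~\ref{th:main} shows that each of these bounds is
stochastically larger under $\D$ than under $\A\D$. Taking
expectations, and then the union over the input covariances, shows
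that the ergodic capacity region for $\D$ contains the one for $\A\D$.

The probability that \emph{at least one} of the bounds is violated
need not be monotonic. Let two single-antenna users of unit power have
the gains $h+\alpha$ and $h-\alpha$, where $h\sim\set{N}_\C(0,1)$, and
let both send at the rate $\log(1+x)$. As $x\downarrow0$, this
probability is $x+o(x)$ for $\alpha=0$ and $2e^{-\alpha^2}x+o(x)$ for
fixed $\alpha>0$. The latter is larger when $\alpha=1/2$. So
Theorem~\ref{th:main} does not come from a coupling under which all
the rates increase together.

\section{Proof of Theorems~\ref{th:main} and~\ref{th:anderson}}
\label{sec:proof}

The idea is to join the two channels by a holomorphic family indexed
by the unit disc. The channel with the weaker LOS component sits at
the center, and rotated copies of the other channel fill the boundary
circle. We then compare the center with the boundary. For this we need
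the following result of Berndtsson (Theorem~1.1
of~\cite{berndtsson09}, in the dual form given in the paragraph that
follows it).

\begin{lemma}[Berndtsson]
  \label{lem:berndtsson}
  Let $\Delta\subset\C$ be an open disc and $\set{B}\subset\C^N$ an
  open ball. Let $\varphi$ be smooth and strictly psh in a
  neighborhood of the closure of $\Delta\times\set{B}$. On the Hilbert
  space $\set{O}$ of square integrable holomorphic functions on
  $\set{B}$, define the norms
  \[
    \|f\|_\zeta^2=\int_{\set{B}}|f(\z)|^2e^{-\varphi(\zeta,\z)}\dd\z,
    \qquad\zeta\in\Delta .
  \]
  If $\zeta\mapsto\ell_\zeta$ is a nowhere vanishing holomorphic map
  from $\Delta$ to the dual of $\set{O}$, then the logarithm of
  \[
    k(\zeta)=\sup_{f\in\set{O},\,f\ne0}\frac{|\ell_\zeta(f)|^2}{\|f\|_\zeta^2}
  \]
  is subharmonic on $\Delta$. In particular $k$ is subharmonic.
\end{lemma}

The next lemma is the heart of the proof. Note that $\T(0)$ is allowed
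to be singular.

\begin{lemma}
  \label{lem:volume}
  Let $r>1$, let $w$ be psh on $\Delta_r\times\C^N$, and let
  $\T:\Delta_r\to\C^{N\times N}$ be holomorphic with
  $|\det\T(\zeta)|=1$ for $|\zeta|=1$. Suppose that a Borel set
  $\set{S}\subset\C^N$ satisfies
  \begin{equation}
    \label{eq:boundary}
    w\bigl(\zeta,\T(\zeta)\z\bigr)\le0
    \qquad\text{whenever }\z\in\set{S}\text{ and }|\zeta|=1 .
  \end{equation}
  Then
  \[
    \vol\{\z\in\C^N:w(0,\z)\le0\}\ge\vol\set{S}.
  \]
\end{lemma}

\begin{proof}
  By monotone convergence we may assume that $\set{S}$ is bounded, and
  clearly also that $V=\vol\set{S}$ is positive. Fix $1<r'<r$. Choose
  an open ball $\set{B}$ that contains the compact set
  \[
    \set{Q}=\{\T(\zeta)\z:|\zeta|\le r',\ \z\in\overline{\set{S}}\},
  \]
  and define on $\set{O}$ the functionals
  \begin{equation}
    \label{eq:functional}
    \ell_\zeta(f)=\int_{\set{S}}f\bigl(\T(\zeta)\z\bigr)\dd\z,
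    \qquad\zeta\in\Delta_{r'} .
  \end{equation}
  The mean value inequality bounds $\sup_{\set{Q}}|f|$ by a constant
  times the $L^2$ norm of $f$ on $\set{B}$, so these functionals are
  uniformly bounded. For each $f$, the value $\ell_\zeta(f)$ is
  holomorphic in $\zeta$. Hence $\zeta\mapsto\ell_\zeta$ is a
  holomorphic map into the dual of $\set{O}$. It never vanishes,
  because $\ell_\zeta(1)=V$.

  For an integer $j\ge1$ consider the psh function
  $\varphi=j\max\{w,0\}$. Let $\varphi_\delta$ be its convolution with
  a standard radial mollifier of radius $\delta$, plus
  $\delta(|\zeta|^2+\|\z\|^2)$. For small $\delta$ this function is
  smooth and strictly psh near the closure of
  $\Delta_{r'}\times\set{B}$, and it decreases pointwise to $\varphi$
  as $\delta\downarrow0$. Let $\|\cdot\|_\zeta$ and $k_\delta$ be as
  in Lemma~\ref{lem:berndtsson} for the weight $\varphi_\delta$. That
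  lemma gives
  \begin{equation}
    \label{eq:submean}
    k_\delta(0)\le\frac1{2\pi}\int_0^{2\pi}k_\delta(e^{i\theta})\dd\theta .
  \end{equation}

  To bound the left side from below, test $\ell_0$ on $f=1$ and use
  $\varphi_\delta\ge\varphi$:
  \begin{equation}
    \label{eq:center}
    k_\delta(0)\ge\frac{V^2}{\int_{\set{B}}e^{-\varphi_\delta(0,\z)}\dd\z}
    \ge\frac{V^2}{\int_{\set{B}}e^{-\varphi(0,\z)}\dd\z}.
  \end{equation}

  To bound the right side from above, let $|\zeta|=1$. By the
  Cauchy--Schwarz inequality,
  \[
    |\ell_\zeta(f)|^2\le
    \int_{\set{S}}\bigl|f(\T(\zeta)\z)\bigr|^2
    e^{-\varphi_\delta(\zeta,\T(\zeta)\z)}\dd\z\;
    \int_{\set{S}}e^{\varphi_\delta(\zeta,\T(\zeta)\z)}\dd\z .
  \]
  The map $\T(\zeta)$ preserves volume and sends $\set{S}$ into
  $\set{B}$, so the first factor is at most $\|f\|_\zeta^2$. Therefore
  \begin{equation}
    \label{eq:circle}
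    \frac1{2\pi}\int_0^{2\pi}k_\delta(e^{i\theta})\dd\theta\le
    \frac1{2\pi}\int_0^{2\pi}\!\!\int_{\set{S}}
    e^{\varphi_\delta(e^{i\theta},\T(e^{i\theta})\z)}\dd\z\dd\theta .
  \end{equation}
  As $\delta\downarrow0$ the last integrand is uniformly bounded and,
  by \eqref{eq:boundary}, decreases to $1$. So the right side of
  \eqref{eq:circle} tends to $V$. Combining
  \eqref{eq:submean}--\eqref{eq:circle}, we obtain
  \[
    \int_{\set{B}}e^{-j\max\{w(0,\z),0\}}\dd\z\ge V .
  \]
  As $j\to\infty$ the left side tends to
  $\vol\{\z\in\set{B}:w(0,\z)\le0\}$, which proves the lemma.
\end{proof}

We now pass from volumes to integrals.

\begin{lemma}
  \label{lem:integral}
  Let $r$ and $\T$ be as in Lemma~\ref{lem:volume}. Let $v$ and $q$ be
  psh on $\C^N$, and let $p$ be psh on $\Delta_r\times\C^N$. Suppose
  that
  \[
    v\bigl(\T(\zeta)\z\bigr)=v(\z),\qquad
    p\bigl(\zeta,\T(\zeta)\z\bigr)=q(\z)
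    \qquad\text{for all }\z\text{ and all }|\zeta|=1 .
  \]
  Then, for all nonincreasing $\chi,\kappa:\mathbb{R}\to[0,\infty)$,
  \begin{equation}
    \label{eq:integral}
    \int\chi\bigl(q(\z)\bigr)\kappa\bigl(v(\z)\bigr)\dd\z\le
    \int\chi\bigl(p(0,\z)\bigr)\kappa\bigl(v(\z)\bigr)\dd\z .
  \end{equation}
\end{lemma}
\begin{proof}
  For real $s$ and $t$, Lemma~\ref{lem:volume} with
  $w(\zeta,\z)=\max\{p(\zeta,\z)-t,\,v(\z)-s\}$ and
  $\set{S}=\{q\le t,\,v\le s\}$ gives
  \[
    \vol\{q\le t,\,v\le s\}\le\vol\{p(0,\cdot)\le t,\,v\le s\}.
  \]
  For $\lambda,\lambda'>0$, each of the sets $\{\chi>\lambda\}$ and
  $\{\kappa>\lambda'\}$ is either empty or an increasing union of
  closed half-lines $(-\infty,t_i]$. Hence
  \[
    \vol\{\chi(q)>\lambda,\,\kappa(v)>\lambda'\}\le
    \vol\{\chi(p(0,\cdot))>\lambda,\,\kappa(v)>\lambda'\}.
  \]
  Integration over $\lambda$ and $\lambda'$ yields
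  \eqref{eq:integral}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:anderson}]
  Let $0\le\alpha_1<\alpha_2$ and $a=\alpha_1/\alpha_2$. The function
  $b(\zeta)=(a+\zeta)/(1+a\zeta)$ is holomorphic near the closed unit
  disc, has modulus one on the unit circle, and satisfies $b(0)=a$.
  Take
  \[
    \T(\zeta)=b(\zeta)\I_N,\qquad
    p(\zeta,\z)=u\bigl(\z+b(\zeta)\alpha_2\dv\bigr),\qquad
    q(\z)=u(\z+\alpha_2\dv).
  \]
  The circular symmetry of $u$ and $v$ gives the hypotheses of
  Lemma~\ref{lem:integral}. Since $p(0,\z)=u(\z+\alpha_1\dv)$, the
  claim is \eqref{eq:integral}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  It is enough to prove~(b). Assume first that the covariance $\Sig$
  of $\Hm$ is nonsingular and that $\A$ is invertible with operator
  norm $\|\A\|<1$. The density of $\Hm$ is then proportional to
  $e^{-v}$, where $v(\G)=\vc(\G)^\dagger\Sig^{-1}\vc(\G)$ is convex.
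  The invariance of $\Hm$ means that $v(\U\G)=v(\G)$ for every unitary
  $\U\in\Alg$.

  Write $\A=\mat{V}\mat{P}$, with $\mat{P}=(\A^\dagger\A)^{1/2}$ and
  $\mat{V}=\A\mat{P}^{-1}$ unitary, and put
  \[
    \U(\zeta)=\mat{V}\,(\mat{P}+\zeta\I_m)(\I_m+\zeta\mat{P})^{-1},
    \qquad|\zeta|<1/\|\A\| .
  \]
  Any function of the Hermitian matrix $\A^\dagger\A$ is a polynomial
  in it, so $\U(\zeta)\in\Alg$. The map $\U$ is holomorphic and
  $\U(0)=\A$. Diagonalizing $\mat{P}$ shows that $\U(\zeta)$ is
  unitary for $|\zeta|=1$. Identify $\C^{m\times n}$ with $\C^{mn}$
  and take
  \[
    \T(\zeta):\G\mapsto\U(\zeta)\G,\qquad
    p(\zeta,\G)=\Phi\bigl(\G+\U(\zeta)\D\bigr),\qquad
    q(\G)=\Phi(\G+\D).
  \]
  For $|\zeta|=1$ the map $\T(\zeta)$ is unitary and preserves $v$,
  and
  \[
    p\bigl(\zeta,\T(\zeta)\G\bigr)=\Phi\bigl(\U(\zeta)(\G+\D)\bigr)=q(\G).
  \]
  Lemma~\ref{lem:integral}, with $\kappa(s)=e^{-s}$ and with $\chi$
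  the indicator of $(-\infty,t]$, now gives \eqref{eq:main}.

  In the general case choose $\delta_i\in(0,1/2)$ tending to zero such
  that no $-\delta_i$ is an eigenvalue of $\A$. Let $\mathbb{W}$ be
  independent of $\Hm$ with IID $\set{N}_\C(0,1)$ entries. The case
  just treated applies to $\Hm_i=\Hm+\delta_i\mathbb{W}$ and
  $\A_i=(1-2\delta_i)(\A+\delta_i\I_m)$. As $\Phi$ is continuous,
  $\Phi(\Hm_i+\D)$ and $\Phi(\Hm_i+\A_i\D)$ converge almost surely to
  $\Phi(\Hm+\D)$ and $\Phi(\Hm+\A\D)$. So \eqref{eq:main} holds at
  every $t$ at which both distribution functions are continuous, and
  by right continuity at every $t$.

  Finally, we verify that $J_\K$ has the properties required of
  $\Phi$. It is continuous, and $J_\K(\U\G)=J_\K(\G)$ for unitary
  $\U$. By the Cauchy--Binet formula,
  \[
    J_\K(\G)=\log\Bigl(1+\sum_M\bigl|M(\G\K^{1/2})\bigr|^2\Bigr),
  \]
  where $M$ runs over all minors of all positive orders. The minors
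  are polynomials in $\G$, and the logarithm of a sum of squared
  moduli of holomorphic functions is psh.
\end{proof}

Lemma~\ref{lem:integral} has a further consequence: lower-order terms
never make a complex polynomial more likely to be small.

\begin{corollary}
  \label{cor:polya}
  Let $P=P_0+\dots+P_d:\C^N\to\C^k$ be a polynomial map, with $P_i$
  homogeneous of degree $i$. Let $\mu$ be Lebesgue measure or a
  nondegenerate circularly symmetric Gaussian measure on $\C^N$. Then
  \[
    \mu\{\|P\|\le t\}\le\mu\{\|P_d\|\le t\}\qquad\text{for all }t\ge0 .
  \]
\end{corollary}
\begin{proof}
  Apply Lemma~\ref{lem:integral} with $\T(\zeta)=\zeta\I_N$,
  $q=\|P\|$, and $p(\zeta,\z)=\|\sum_i\zeta^{d-i}P_i(\z)\|$.
\end{proof}

For $N=k=1$ and Lebesgue measure this is P\'olya's theorem that the
set where a monic polynomial has modulus at most one has area at most
$\pi$~\cite{polya28}. Earlier volume bounds for lemniscates in several
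variables, under a different normalization, can be found
in~\cite{bjz05}.

\section{Concluding Remarks}

We have shown that, for every algebra $\Alg$, the LOS matrix $\D$
gives an outage probability no larger than $\tilde\D$ does, at all
rates, for all input covariances, and under all $\Alg$-invariant
Gaussian fading laws, if and only if
\[
  \tilde\D=\A\D\quad\text{for some contraction }\A\in\Alg .
\]
In particular, amplifying the LOS component is beneficial on every
coherent Rician channel. Independence of the fading coefficients
enlarges the set of comparable LOS matrices, but the monotonicity
itself comes from circular symmetry and plurisubharmonicity.

The direction of the LOS component does matter. Suppose that two
subcarriers share the same fading $h\sim\set{N}_\C(0,1)$, take
$\K=\I_2$, and compare
\[
  \tilde\D=\diag(1,0),\qquad\D=\diag(1,1).
\]
Here $\D^\dagger\D\succeq\tilde\D^\dagger\tilde\D$. Yet the channel
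with $\tilde\D$ always supports the rate $\log(3/2)$, since
$|h+1|^2+|h|^2\ge1/2$. The channel with $\D$ vanishes at $h=-1$ and
has a positive outage probability at every positive rate. Under
correlated fading, therefore, the Loewner order no longer suffices.

Our results assume that the receiver knows the fading. They do not
decide whether the capacity of a correlated \emph{noncoherent} Rician
channel is monotonic in the LOS amplitude.

\appendix

\section{Proof of Proposition~\ref{prop:converse}}
\label{sec:converse}

Theorem~\ref{th:main} shows that (i) implies (ii), and (ii) trivially
implies (iii). Assume (iii). Put $\dv=\vc(\D)$ and
$\tilde\dv=\vc(\tilde\D)$, and recall that
$\vc(\A\G)=(\I_n\otimes\A)\vc(\G)$. Let $\set{C}$ be the set of
$mn\times mn$ matrices that commute with $\I_n\otimes\A$ for every
$\A\in\Alg$. It contains the identity and is closed under linear
combinations, products, and Hermitian conjugation.

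If $\mat{B}\in\set{C}$ is positive definite, then the Gaussian matrix
$\Hm$ with covariance $\mat{B}^{-1}$ is $\Alg$-invariant. The sets
$\Omega_t=\{J_{\I_n}\le t\}$ are compact neighborhoods of the origin
that shrink to it as $t\downarrow0$. By the continuity of the Gaussian
density,
\[
  \lim_{t\downarrow0}\frac{F_{\Hm}(t;\I_n,\D)}{\vol\Omega_t}
  =\frac{\det\mat{B}}{\pi^{mn}}\,e^{-\dv^\dagger\mat{B}\dv},
\]
and likewise for $\tilde\D$. So (iii) gives
$\tilde\dv^\dagger\mat{B}\tilde\dv\le\dv^\dagger\mat{B}\dv$. Taking
$\mat{B}=\mat{C}^\dagger\mat{C}+\delta\I$ and letting
$\delta\downarrow0$, we find
\begin{equation}
  \label{eq:domination}
  \|\mat{C}\tilde\dv\|\le\|\mat{C}\dv\|\qquad\text{for all }\mat{C}\in\set{C}.
\end{equation}

The rest is a standard argument on operator algebras. By
\eqref{eq:domination}, the rule
$\mat{L}(\mat{C}\dv)=\mat{C}\tilde\dv$ gives a well-defined linear
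contraction on the subspace $\set{C}\dv$. Extend $\mat{L}$ by zero on
the orthogonal complement. Both subspaces are invariant under
$\set{C}$, and on each of them $\mat{L}$ commutes with every element
of $\set{C}$. By the double commutant theorem,
$\mat{L}=\I_n\otimes\A$ for some $\A\in\Alg$. This $\A$ is a
contraction, and $\mat{L}\dv=\tilde\dv$ says that $\A\D=\tilde\D$.
\qed

\end{document}
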